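# A short proof that single-letter random codes lose correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shirani and Pradhan bounded the probability that two encoders drawn from single-letter coding ensembles agree on correlated inputs. We prove their main theorem in under a page, using only the Cauchy–Schwarz inequality and the convergence of a Markov chain on one source letter. No decomposition of Boolean functions is needed. One of their three hypotheses is dropped, and the second encoder may be arbitrary. We also show that the printed coefficient $1-2\epsilon$ must in general be replaced by the maximal correlation. Our theorem implies the printed statement for every source for which that statement is true.

## 1. The theorem

Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d. pairs on finite alphabets, and write $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$. Discard letters of probability zero. We assume that neither $X_1$ nor $Y_1$ is constant, since otherwise the theorem is trivial. Let $p$ be the law of $X_1$, and let $\mu=p^{\otimes n}$. The *maximal correlation* is

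$$\rho=\max \mathbb E[\varphi(X_1)\psi(Y_1)],$$

where $\varphi(X_1)$ and $\psi(Y_1)$ have mean $0$ and variance $1$.

Codes are random and independent of the source. The symbols $\Pr_S,\mathbb E_S$ refer to the code. The symbols $\Pr,\mathbb E,\operatorname{Var},\operatorname{Cov}$, and all $L^2$ norms and inner products, refer to the source with the code held fixed.

Following [1, Section V], a sequence of random maps $E=(E_1,\dots,E_n):\mathcal X^n\to\{0,1\}^n$ is a *single-letter coding ensemble* (SLCE) if it has the following properties.

- **(S1)** There is $\beta>0$ such that, for all large $n$, each $x$ has an exceptional set $B(x)$ with $\mu(B(x))\le2^{-\beta n}$. For $x'\notin B(x)$, the joint law of $(E(x),E(x'))$ lies pointwise within a factor $1\pm2^{-\beta n}$ of the product of its marginals.
- **(S2)** With $\bar E_i(x)=\mathbb E_S E_i(x)$, we have $\max_{i,x}\big|\bar E_i(x)-\mathbb E[\bar E_i(X)\mid X_i=x_i]\big|\to0$.
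- **(S3)** The law of $E$ is invariant under simultaneous permutation of the input and output coordinates.

For $f:\mathcal X^n\to\{0,1\}$ and $g:\mathcal Y^n\to\{0,1\}$, put $f_1=\mathbb E[f(X)\mid X_1]$, $g_1=\mathbb E[g(Y)\mid Y_1]$, and

$$P=\operatorname{Var}f(X),\qquad Q=\operatorname{Var}g(Y),\qquad P_1=\operatorname{Var}f_1,\qquad Q_1=\operatorname{Var}g_1 .$$

These are $\mathbf P,\mathbf Q,\mathbf P_{\mathbf i_1},\mathbf Q_{\mathbf i_1}$ in [1].

**Theorem 1.** *Suppose $\rho<1$. Let $f=E_1$, where $E$ satisfies (S1) and (S2). Let $g$ be any random Boolean function on $\mathcal Y^n$, with any dependence on $E$. Then, for every $\delta>0$,*

$$\Pr\nolimits_S\Big(\Pr\big(f(X)\ne g(Y)\big)>2\sqrt{PQ}-2\rho\sqrt{P_1Q_1}-\delta\Big)\longrightarrow1\qquad(n\to\infty).\tag{1}$$

### Previous work

The main theorem of Shirani and Pradhan [1, Theorem 4], also announced in [2], is (1) for the first output bits of two SLCEs. It has $1-2\epsilon$ in place of $\rho$, where $\epsilon=\Pr(X_1\ne Y_1)$. The assumption $\epsilon>0$ is explicit in [2] and implicit in [1].

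For the doubly symmetric binary source with $\epsilon\le1/2$, the two coefficients are equal. Section 3 settles their relation in general. The version with $\rho$ for two SLCEs follows from Theorems 2 and 3 of [1], and should be credited to those authors. All references to [1] are to the arXiv version; I have not compared it with the journal version.

The only proof I know is that of [1, 2], which builds on Witsenhausen [3]. It has four stages:

1. Decompose each function into $2^n$ orthogonal components.
2. Bound the correlation between corresponding components of the two functions.
3. Show that the components of bounded degree, except for one single-letter component, vanish asymptotically.
4. Truncate by degree, and let the cutoff grow.

The first two stages can be shortened by quoting the theory of the Efron–Stein decomposition on correlated spaces, as in Mossel [4, Section 2]. The shortened proof still rests on all four stages.

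### What is new

The proof below uses none of these stages. It has no basis, no eigenvalues, no tensorization of maximal correlation and no degree cutoff. We repeat the resampling $X\to Y\to X'$ a constant number of times, after which (S1) applies directly. Cauchy–Schwarz transfers the resulting bound back to a single step.

The proof uses neither (S3) nor any hypothesis on $g$. It gives an explicit error bound that holds simultaneously for all $g$.

Comparing one step of a walk with many steps is a known device. Barak, Raghavendra and Steurer [5] proved a "local-to-global" correlation inequality by spectral methods, and Hopkins, Schramm and Trevisan [6] proved one by taking long walks. The contribution here is to show that an elementary form of this device replaces the whole argument of [1].

The only result we quote is the convergence theorem for finite Markov chains [7, Theorem 4.9]: *if a transition matrix $a$ is irreducible and aperiodic with stationary law $p$, then $a^k(s,t)\to p(t)$ geometrically fast for all $s,t$.* We apply it to a fixed matrix, which is $2\times2$ for a binary source.

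## 2. Proof of Theorem 1

Put

$$m=\mathbb E_S f,\qquad R=f-m,\qquad K(x,x')=\mathbb E_S[R(x)R(x')].$$

Then $|R|\le1$ and $|K|\le 1$. Summing (S1) over the pairs of words that both begin with $1$ gives $|K(x,x')|\le2^{-\beta n}$ for $x'\notin B(x)$. Let $m_1=\mathbb E[m(X)\mid X_1]$. The two hypotheses therefore give

$$\eta:=\sum_{x,x'}\mu(x)\mu(x')\,|K(x,x')|\le2^{1-\beta n},\qquad\alpha:=\|m-m_1\|\to0.\tag{2}$$

**Step 1: $Y$ cannot predict $R(X)$.** Let $Th(y)=\mathbb E[h(X)\mid Y=y]$. Its adjoint is $T^*w(x)=\mathbb E[w(Y)\mid X=x]$. The self-adjoint operator $A=T^*T$ is the transition matrix of the walk "draw $Y$ given $X$, then draw a new $X$ given $Y$". The coordinates move independently, so

$$A^k(x,x')=\prod_i a^k(x_i,x_i'),$$

where $a$ is the same walk on one letter.

The matrix $a$ has stationary law $p$ and positive diagonal. It is also irreducible. Indeed, if a nonempty proper set $C$ of letters were closed under $a$, then $1_C(X_1)$ would be a function of $Y_1$, forcing $\rho=1$. By the convergence theorem, we can fix a power of two $k$, independent of $n$, such that

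$$a^k(s,t)\le2^{\beta/2}p(t)\quad\text{for all }s,t.$$

Let $c_j=\mathbb E_S\langle R,A^jR\rangle$, so that $c_1=\mathbb E_S\|TR\|^2$. By Cauchy–Schwarz and self-adjointness,

$$c_j^2\le\mathbb E_S\|R\|^2\cdot\mathbb E_S\|A^jR\|^2\le c_{2j}.$$

Using this for $j=1,2,4,\dots$ gives

$$c_1^{\,k}\le c_k=\sum_{x,x'}\mu(x)A^k(x,x')K(x,x')\le2^{\beta n/2}\eta\le2^{1-\beta n/2}.\tag{3}$$

**Step 2: only $Y_1$ helps to predict $f(X)$.** Let

$$U=\mathbb E[f(X)\mid Y],\qquad U_1=\mathbb E[f(X)\mid Y_1],\qquad\Delta=\|U-U_1\|.$$

Among functions of $Y_1$, the closest to $U=Tf$ is $U_1$. Since $Tm_1$ is a function of $Y_1$ and $T$ is a contraction,

$$\Delta\le\|Tf-Tm_1\|\le\|TR\|+\alpha.$$

By (2) and (3),

$$\mathbb E_S\Delta\le\big(2^{1-\beta n/2}\big)^{1/(2k)}+\alpha\longrightarrow0.\tag{4}$$

**Step 3: the probability of disagreement.** Fix the code. Since $Q\le1/4$,

$$\operatorname{Cov}(f,g)=\operatorname{Cov}(U,g)\le\operatorname{Cov}(U_1,g)+\Delta/2.$$

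The tower property and the identity $\mathbb E[f(X)\mid X_1,Y_1]=f_1$ give

$$\operatorname{Cov}(U_1,g)=\operatorname{Cov}(U_1,g_1)=\operatorname{Cov}(f,g_1)=\operatorname{Cov}(f_1,g_1)\le\rho\sqrt{P_1Q_1}.$$

Let $u=\mathbb Ef$ and $v=\mathbb Eg$. As in [3], the AM–GM inequality gives

$$\Pr(f\ne g)=u(1-v)+v(1-u)-2\operatorname{Cov}(f,g)\ge2\sqrt{PQ}-2\operatorname{Cov}(f,g).\tag{5}$$

Hence, for every Boolean function $g$,

$$\Pr(f\ne g)\ge2\sqrt{PQ}-2\rho\sqrt{P_1Q_1}-\Delta .$$

By (4) and Markov's inequality, $\Pr_S(\Delta\ge\delta)\to0$. ∎

The proof is complete. The remaining sections compare the result with [1] and are not used in it.

## 3. Theorem 1 has full strength

The coefficient $1-2\epsilon$ enters [1] through an appendix lemma asserting that $\rho\le1-2\epsilon$ for binary sources. This holds when the marginals are equal and the correlation is nonnegative, because then $\rho=1-\epsilon/(2p(0)p(1))$.

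It fails in general. Write $p_{st}=\Pr(X_1=s,Y_1=t)$, and for $0<\epsilon<1$ take

$$p_{00}=p_{11}=\frac{1-\epsilon}2,\qquad p_{01}=\epsilon,\qquad p_{10}=0.\tag{6}$$

The covariance is $(1-\epsilon)^2/4$ and both variances are $(1-\epsilon^2)/4$. Thus

$$\rho=\frac{1-\epsilon}{1+\epsilon}>1-2\epsilon.$$

The next proposition shows that the printed theorem itself fails for this source.

**Proposition 2.** *Fix a source and a real number $c$. If (1), with $c$ in place of $\rho$, holds for all pairs of SLCEs and all $\delta>0$, then $c\ge\rho$. If $\epsilon=0$, it holds for no $c$.*

*Proof.* Let $\varphi,\psi$ attain $\rho$. Choose $\tau>0$ with $\tau|\varphi|<1/2$ and $\tau|\psi|<1/2$. Draw all the bits $E_i(x)$ and $F_i(y)$ independently, with

$$\Pr\nolimits_S(E_i(x)=1)=\tfrac12+\tau\varphi(x_i),\qquad\Pr\nolimits_S(F_i(y)=1)=\tfrac12+\tau\psi(y_i).$$

Both maps are SLCEs. Property (S1) holds with $B(x)=\{x\}$, and (S2) and (S3) hold exactly.

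Let $f=E_1$ and $g=F_1$. Each value of $f_1$ is a weighted average of independent bits, with weights at most $(\max p)^{n-1}$. By Chebyshev's inequality, $f_1\to\frac12+\tau\varphi$ in probability. Likewise $g_1\to\frac12+\tau\psi$. Therefore

$$2\sqrt{PQ}-2c\sqrt{P_1Q_1}\longrightarrow\tfrac12-2c\tau^2\quad\text{in probability.}$$

Since $\Pr(f\ne g)\ge0$, the assumed bound implies

$$\liminf_n\mathbb E_S\Pr(f\ne g)\ge\tfrac12-2c\tau^2.$$

But $f$ and $g$ are drawn independently, so $\mathbb E_S\Pr(f\ne g)=\frac12-2\rho\tau^2$ for every $n$. Hence $c\ge\rho$.

If $\epsilon=0$, take $\tau=0$ and $F=E$ instead. Then $\Pr(f\ne g)=0$, while the claimed lower bound tends to $\frac12-\delta$. ∎

**Corollary 3.** *Theorem 4 of [1], as printed, is true for a given source if and only if $\epsilon>0$ and $\rho\le1-2\epsilon$. In every such case it follows from Theorem 1.*

*Proof.* Necessity is Proposition 2. Conversely, the two conditions give $\rho<1$, and replacing $\rho$ by a larger number only weakens (1). ∎

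For binary sources there is still a bound in terms of $\epsilon$ alone.

**Corollary 4.** *For binary sources with $0<\epsilon\le1/2$, the conclusion (1) holds with $(1-\epsilon)/(1+\epsilon)$ in place of $\rho$. No smaller coefficient works for all binary sources with this $\epsilon$.*

*Proof.* Let $D=\operatorname{Cov}(X_1,Y_1)=p_{00}p_{11}-p_{01}p_{10}$, so that $D\le(1-\epsilon)^2/4$. We have

$$\Pr(X_1=0)\Pr(Y_1=1)=D+p_{01},\qquad\Pr(X_1=1)\Pr(Y_1=0)=D+p_{10}.$$

If $D\ge0$, it follows that

$$\rho^2=\frac{D^2}{(D+p_{01})(D+p_{10})}\le\frac D{D+\epsilon}\le\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^2.$$

If $D<0$, apply this calculation to $(X_1,1-Y_1)$ to get

$$\rho\le\frac{\epsilon}{2-\epsilon}\le\frac13\le\frac{1-\epsilon}{1+\epsilon}.$$

Now use Theorem 1. Sharpness follows from (6) and Proposition 2. ∎

The corrected coefficient still tends to $1$ as $\epsilon\to0$. The discontinuity at $\epsilon=0$ emphasized in [1] is therefore unaffected.

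## 4. Complements

### How much independence is needed

The exponential decay in (2) can be weakened to $\eta=n^{-\omega(1)}$. By geometric convergence, there is a power of two $k=O(\log n)$ with $a^k(s,t)\le(1+1/n)p(t)$ for all $s,t$. The calculation (3) then gives $c_1\le(e\eta)^{1/k}\to0$, and the rest of the proof is the same.

No fixed power of $n$ suffices. Take the doubly symmetric binary source with $0<\epsilon<1/2$, fix $d\ge1$, and let

$$f(x)=g(x)=b\oplus x_{I_1}\oplus\dots\oplus x_{I_{2d}},$$

where the bit $b$ and the indices $I_j$ are independent and uniform. Then $\alpha=0$ and

$$K(x,x')=\frac14\Big(\frac1n\sum_i(-1)^{x_i+x_i'}\Big)^{2d},$$

so $\eta=O(n^{-d})$. With probability tending to one, the indices are distinct. In that case $P=Q=1/4$, $P_1=Q_1=0$ and $\Pr(f\ne g)=(1-\rho^{2d})/2$. This violates (1) for $\delta<\rho^{2d}/2$.

### The intermediate theorems of [1]

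We did not need Theorems 2 and 3 of [1], but both can be recovered in a few lines.

Take an orthonormal basis $\varphi_0=1,\varphi_1,\dots$ of $L^2(p)$. Expand $f$ in the products $\prod_i\varphi_{j_i}(x_i)$, with coefficients $\hat f(j)$. For nonempty $J\subseteq\{1,\dots,n\}$, let $f_J$ collect the terms with $\{i:j_i\ne0\}=J$. The numbers $P_J=\|f_J\|^2$ form the *dependency spectrum* of [1]. Define $Q_J$ from $g$ in the same way.

**Vanishing of low degrees [1, Theorem 3].** *For an SLCE and fixed $d$, the sum of $P_J$ over $1\le|J|\le d$, $J\ne\{1\}$, tends to zero in probability.*

Apply Steps 1 and 2 to the auxiliary source in which $Y_i$ equals $X_i$ with probability $1/2$ and is otherwise a fresh sample from $p$. Here $\rho=1/2$ and $Tf_J=2^{-|J|}f_J$, so

$$\Delta^2=\sum_{J\not\subseteq\{1\}}4^{-|J|}P_J.$$

The sum in question is at most $4^d\Delta^2$, which tends to zero in probability by (4). The same argument applies to any other output coordinate.

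**The deterministic bound [1, Theorem 2].** *For all Boolean $f,g$, we have $L\le\Pr(f\ne g)\le1-L$, where*

$$L=2\sqrt{PQ}-2\sum_{J\ne\emptyset}\rho^{|J|}\sqrt{P_JQ_J}.$$

This argument is standard (compare [3, 4]). By the singular value decomposition, choose the two one-letter bases so that $\mathbb E[\varphi_l(X_1)\psi_{l'}(Y_1)]=\sigma_l1_{l=l'}$, with $\sigma_0=1$ and $0\le\sigma_l\le\rho$ for $l\ge1$. Then

$$\operatorname{Cov}(f,g)=\sum_{j\ne0}\hat f(j)\hat g(j)\prod_i\sigma_{j_i},$$

where $j$ ranges over the multi-indices common to both bases. Grouping the terms by support and applying Cauchy–Schwarz gives

$$|\operatorname{Cov}(f,g)|\le\sum_{J\neq\emptyset}\rho^{|J|}\sqrt{P_JQ_J}.$$

Now apply (5) to $g$ and to $1-g$.
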